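\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introcon}{Conjecture}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\db}{\bar\partial}

\title[Good complexifications and Shafarevich varieties]
{Fundamental Groups, Good Complexifications,\\ and low dimensional Shafarevich varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A good complexification of a closed manifold $M$ is a smooth real affine variety
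with real locus $M$ whose complex locus is homotopy equivalent to $M$ via the
inclusion. A question of Totaro suggests that $\pi_1(M)$ is then virtually abelian.
We prove this, for $M$ of arbitrary dimension, when the Shafarevich variety of the
complexification has dimension at most two. The same holds for every quotient of
$\pi_1(M)$ of Shafarevich dimension at most two. No linearity or residual
finiteness is assumed. The case of higher Shafarevich dimension is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, we study the \emph{fundamental group} of a real algebraic variety
whose real points carry its whole homotopy type. Our tool is the
\emph{Shafarevich map}.

Let $M$ be a closed connected manifold. A \emph{good complexification} of $M$ is a
smooth affine variety $U$ over $\R$ with $U(\R)\cong M$, such that the inclusion
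$U(\R)\subset U(\C)$ is a homotopy equivalence. The basic examples are the
complexifications of compact Lie groups and of their homogeneous spaces.
Kulkarni~\cite{Kul78} and Totaro~\cite{Tot03} found restrictions on the cohomology
of such manifolds by means of mixed Hodge theory.

\subsection{Good complexifications and fundamental groups}

Totaro~\cite{Tot03} constructed good complexifications of many manifolds of
nonnegative sectional curvature and asked whether the two classes of manifolds
agree. By Cheeger and Gromoll~\cite{CG72}, a closed manifold of nonnegative
curvature has virtually abelian fundamental group. Thus the group theoretic part of
his question is the following.

\begin{introcon}\label{conj}
If a closed manifold $M$ has a good complexification, then $\pi_1(M)$ is virtually
abelian.
\end{introcon}

Biswas and Mj~\cite{BM15} proved this for three-manifolds, using the structure
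theory of their fundamental groups. Strong restrictions on fundamental groups have
recently been obtained for varieties which are special in the sense of Campana, both
in the compact case~\cite{OAI26} and in the open case~\cite{JL26}. The definition
of a good complexification, however, contains no condition on the Kodaira dimension.

To a surjection $\rho\colon\pi_1(U(\C))\to\Gamma$, Campana~\cite{Cam94} and
Koll\'ar~\cite{Kol93} associate a rational map which contracts those subvarieties
through a very general point whose fundamental group has finite image in $\Gamma$.
We call the dimension of its target the \emph{Shafarevich dimension} $d(\rho)$. We do
not prove Conjecture~\ref{conj} in general. Our main result is the case
$d(\rho)\le 2$, with no bound on the dimension of $M$.

\begin{introthm}\label{thm-main}
Let $U$ be a good complexification of a closed manifold $M$, and let
$\rho\colon\pi_1(M)\to\Gamma$ be a surjection with $d(\rho)\le 2$. Then $\Gamma$ is
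virtually abelian of rank at most $d(\rho)$.
\end{introthm}

Every virtually abelian group of rank at most two occurs, see
Example~\ref{ex-sharp}. The theorem can also be stated without the Shafarevich map.

\begin{introcor}\label{cor-main}
Let $U$ be a good complexification of $M$. Let $F$ be the normalization of the
closure of a general fiber of a dominant rational map from $U_\C$ to a curve or a
surface, and assume that $F$ is irreducible. Then the quotient of $\pi_1(M)$ by the
normal closure of the image of $\pi_1(F)$ is virtually abelian of rank at most two.
\end{introcor}

The condition $d(\rho)\le2$ alone does not restrict a quasi-projective group, since
by the Lefschetz theorem every such group comes from a surface. In particular,
$\Gamma$ could a priori be infinite without having any nontrivial finite or linear
quotient, as in the examples of Hu and Wu~\cite{HW26}. For this reason we work with
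infinite dimensional unitary representations.

\subsection{Real fibers and the cohomology of the base}

The base of the Shafarevich map has a natural model $V$ which is a complete
K\"ahler orbifold. It contains a Zariski open set $V^0$ over which the map is a
fiber bundle, see Section~\ref{sec-base}. The real structure enters the proof of
Theorem~\ref{thm-main} only through the following statement.

\begin{introthm}\label{thm-base}
Assume that $d(\rho)\in\{1,2\}$ and that $\rho$ is trivial on the general fiber of
the Shafarevich map. Let $\cH$ be a unitary representation of $\Gamma$.
\begin{enumerate}
\item Every square-integrable harmonic $1$-form on $V$ with values in $\cH$ is zero.
\item Assume that $d(\rho)=2$ and that $\cH$ has no nonzero finite dimensional
subrepresentation. Then every class in the image of
$H^2_c(V^0,\cH)\to H^2_c(V,\cH)$ is represented by a compactly supported form of
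type $(1,1)$.
\end{enumerate}
\end{introthm}

The first part adapts an idea of Kulkarni and Totaro: complex conjugation acts
trivially on cohomology, but exchanges Hodge types. The second part rests on
Poincar\'e duality on $M$. The image of a cycle of $M$ in the real base is
determined by its intersections with the real fibers. These lie in the complex
fibers, whose cohomology is a finite dimensional representation.

Given Theorem~\ref{thm-base}, we use residues to show that $V$ is compact, unless
$\Gamma$ is virtually abelian. For compact $V$, we apply a spectral theorem from the
recent preprint~\cite{OAI26}, stated below as Theorem~\ref{thm-spectrum}.

\section{Preliminaries}

In this section, we fix notation, construct the base $V$, and collect the analytic
results that we use. Throughout, $U$ is a good complexification of a closed
$n$-manifold $M$. We identify varieties with their complex points and write $\sigma$
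for complex conjugation. With a base point in $M$, the map $\sigma$ acts as the
identity on $\pi_1(U)=\pi_1(M)$.

\subsection{Groups and representations}

A group is \emph{virtually abelian of rank $r$} if it contains $\Z^r$ with finite
index. We use the standard fact that an extension of such a group by a finite normal
subgroup is again virtually abelian of rank $r$.

\begin{definition}
A unitary representation is \emph{weakly mixing} if it has no nonzero finite
dimensional subrepresentation.
\end{definition}

\begin{lemma}\label{lem-mixing}
The following representations of a countable group $\Gamma$ are weakly mixing:
\begin{enumerate}
\item $\ell^2(\Gamma/P)$, if the subgroup $P$ has infinite index;
\item every Hilbert space ultrapower of $\ell^2(\Gamma)$, if $\Gamma$ is not amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e_1,\dots,e_k$ is an orthonormal basis of an invariant subspace of
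$\ell^2(\Gamma/P)$, then $\sum|e_i|^2$ is a constant summable function on
$\Gamma/P$. This proves (1). An ultrapower of $\ell^2(\Gamma)$ is weakly contained
in $\ell^2(\Gamma)$. If it contains a finite dimensional $\pi\neq0$, then
$\pi\otimes\bar\pi$, and hence the trivial representation, is weakly contained in
$\ell^2(\Gamma)$. So $\Gamma$ is amenable by Hulanicki's criterion.
\end{proof}

\subsection{The Shafarevich map}

The following is \cite[Theorem~4.1]{Kol93}, see also \cite[Theorem~3.6]{Kol95}. It
does not require the variety to be proper.

\begin{theorem}\label{thm-shaf}
Let $\rho\colon\pi_1(U)\to\Gamma$ be a surjection. There are a dense Zariski open
set $U^0\subset U$ and a smooth morphism $f\colon U^0\to V^0$ onto a smooth variety,
such that:
\begin{enumerate}
\item $f$ is a topological fiber bundle, with connected fibers which are closed in $U$;
\item the fundamental group of a fiber has finite image in $\Gamma$;
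\item if an irreducible closed subvariety $W\subset U$ passes through a very general
point, and the fundamental group of its normalization has finite image in $\Gamma$,
then $W$ lies in a fiber.
\end{enumerate}
\end{theorem}

We set $d(\rho)=\dim V^0$. The image in (2) is a finite normal subgroup of $\Gamma$.
Dividing by it changes neither $f$ nor the conclusion of Theorem~\ref{thm-main}. So
from now on, \emph{we assume that $\rho$ factors through $\pi_1(V^0)$, and that
$d(\rho)\in\{1,2\}$.}

\subsection{The orbifold base}\label{sec-base}

Let $\bar V$ be a smooth projective compactification of $V^0$ whose boundary $B$ has
simple normal crossings. The \emph{local group} at $p\in B$ is the image in $\Gamma$
of $\pi_1(W_p\setminus B)$, where $W_p$ is a small polydisc around $p$. It is
abelian, and is generated by the \emph{meridians} of the components of $B$ through
$p$. We denote by $D\subset B$ the union of the components whose meridians have
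infinite order in $\Gamma$.

\begin{lemma}\label{lem-model}
After shrinking $V^0$, we can choose $f$ and $\bar V$ to be defined over $\R$, with
the following properties:
\begin{enumerate}
\item $U^0$ contains a subvariety which is a finite \'etale cover of $V^0$;
\item if $\gamma_1,\gamma_2$ are the meridians at a node of $D$, then
$\gamma_1^a\gamma_2^b$ has infinite order for all $a,b>0$;
\item if $G\subset U\times\bar V$ is the closure of the graph of $f$, and
$f'\colon G\to\bar V$ is the projection, then $f'^{-1}(V^0)=U^0$ and
$f'(G)\cap D=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho\circ\sigma_*=\rho$, Theorem~\ref{thm-shaf}(3) shows that $\sigma$
permutes the very general fibers of $f$. Hence the subfield $\C(V^0)\subset\C(U)$ is
stable under conjugation, and $f$ has a model over $\R$. The fibers are closed in
$U$, so $G$ agrees with the graph over a dense open subset of $V^0$. Shrinking $V^0$
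over $\R$, we obtain the first claim of (3), as well as (1).

Choose any $\bar V$ over $\R$. At a node of $D$, there is at most one coprime pair
$a,b>0$ for which $\gamma_1^a\gamma_2^b$ has finite order. If there is one, we blow
up nodes according to the Euclidean algorithm until a curve with this meridian
appears. This procedure is invariant under $\sigma$, and it gives (2).

Every point $g\in G$ is the center of a holomorphic disc whose other points lie in
$U^0$. A small circle in this disc is contractible in $U$. Its image under $f$ is a
product of positive powers of the meridians at $f'(g)$. If $f'(g)\in D$, this product
has infinite order by (2), which is absurd.
\end{proof}

\begin{definition}
The \emph{orbifold base} $V$ is $\bar V\setminus D$ with the root orbifold structure
whose order along each remaining component of $B$ is the order of its meridian in
$\Gamma$. We write $Z=V\setminus V^0$.
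\end{definition}

Every representation of $\Gamma$ defines a local system on the orbifold $V$. Forms,
homology and cohomology on $V$ are understood in the orbifold sense. Our
coefficients are complex vector spaces, so Poincar\'e duality holds as for manifolds.

\subsection{Square-integrable forms}

Let $\omega_0$ be an orbifold K\"ahler form on $\bar V$, with the same root orders,
which dominates an ordinary K\"ahler form. Let $s_i$ be the canonical section of
$\mathcal O(D_i)$, for each component $D_i$ of $D$, with a metric such that
$|s_i|<1/e$. For $C\gg0$, the form
\[
\omega=C\omega_0-\sum_i \sqrt{-1}\,\partial\db\log(-\log|s_i|^2)
\]
is a complete K\"ahler metric of finite volume on $V$ with $\omega\ge\omega_0$. It
extends to a closed positive current on $\bar V$.

We use standard $L^2$ Hodge theory on complete K\"ahler spaces, as
in~\cite[Section~1]{Gro91}. The proofs apply unchanged to orbifolds and to unitary
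coefficients. Square-integrable harmonic forms are closed, and their
$(p,q)$-components are harmonic. Moreover, a $\db$-closed square-integrable form is
the sum of a harmonic form and an $L^2$-limit of forms $\db g_j$, with $g_j$ smooth
and compactly supported.

\begin{lemma}\label{lem-curve}
Let $C^0$ be a smooth quasi-projective curve, and let $E^0\to C^0$ be a connected
Galois cover with group $Q$. For a puncture $p$, let $m_p\le\infty$ be the order in
$Q$ of a loop around $p$. Put $\chi=\chi(C^0)+\sum_p1/m_p$. Then one of the
following holds:
\begin{enumerate}
\item $Q$ is finite and $E^0$ is rational;
\item $Q$ is infinite and $\chi=0$;
\item there are a holomorphic $L^2$ form $\beta$ of degree one on $E^0$, and a smooth
closed compactly supported $\ell^2(Q)$-valued $1$-form $a$ on $C^0$, regarded as a
form on $E^0$, with $\int_{E^0}\beta\wedge a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
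If $Q$ is finite and $E^0$ has positive genus, take for $\beta$ a nonzero holomorphic
form on the completion, and for $a$ the dual of a loop in $E^0$ on which $\beta$ has
a nonzero period.

Let $Q$ be infinite. Then $\chi\le0$, and we may assume $\chi<0$. Let $S$ be the
compact surface obtained by removing small discs around the punctures. The reduced
cohomology groups $\bar H^1(S,\ell^2Q)$ and $\bar H^1(\partial S,\ell^2Q)$ have von
Neumann dimensions $-\chi(C^0)$ and $\sum1/m_p$. So the restriction map between them
has a nonzero kernel. By the weakly exact cohomology
sequence~\cite[Theorem~1.21]{Luc02}, some class of $H^1(S,\partial S;\ell^2Q)$ has
nonzero image in $\bar H^1(S,\ell^2Q)$. We can represent such a class by a real
closed form $a$ supported in the interior of $S$. On $E^0$, the form $a$ is not an
$L^2$-limit of differentials of compactly supported functions. Hence its harmonic
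part $\beta+\bar\beta$ is nonzero, and
$\int\beta\wedge a=\int\beta\wedge\bar\beta\neq0$.
\end{proof}

The following is the main theorem of \cite[Section~3]{OAI26}.

\begin{theorem}\label{thm-spectrum}
Let $\tilde X\to X$ be a connected Galois orbifold cover of a compact K\"ahler
orbifold, with infinite group. Then, for some $0\le p\le\dim X$, zero lies in the
spectrum of the $L^2$ Dolbeault Laplacian on $(p,0)$-forms on $\tilde X$.
\end{theorem}

The following is due to Shalom~\cite{Sha00}, after earlier work of Mok and of
Korevaar and Schoen. It applies in particular to infinite amenable groups.

\begin{theorem}\label{thm-shalom}
A finitely generated group without property {\rm(T)} has a unitary representation
with nonzero reduced first cohomology.
\end{theorem}

\section{The Cohomology of the Base}

In this section we prove Theorem~\ref{thm-base}. We begin with $1$-forms.

\begin{proof}[Proof of Theorem~\ref{thm-base}(1)]
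Replacing $\cH$ by its conjugate if necessary, it is enough to treat a closed
holomorphic $L^2$ form $\theta$. As $M$ is Zariski dense in $U$, we can take a base
point in $M\cap U^0$. The periods of $\theta$ define a cocycle on
$\pi_1^{\rm orb}(V)$, which we pull back to a cocycle $c$ on $\pi_1(U^0)$.

The kernel of $\pi_1(U^0)\to\pi_1(U)$ is normally generated by small loops $g$ around
divisors. By Lemma~\ref{lem-model}(3), the image of such a loop lies in an orbifold
chart of $V$. So it has finite order $k$ in $\pi_1^{\rm orb}(V)$. Since $g$ acts
trivially on $\cH$, we get $kc(g)=c(g^k)=0$. Thus $c$ descends to $\pi_1(U)$, on which
$\sigma$ acts as the identity. As $\pi_1(U^0)\to\pi_1(V^0)$ is surjective, $\sigma$
lifts to the local system on $V^0$, and
\[
\sigma^*\theta-\theta=dh
\]
for a smooth section $h$ of this local system.

Let $C\subset\bar V$ be a smooth real hyperplane section transverse to $B$, or
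$C=\bar V$ if $d(\rho)=1$. Put $C^0=C\cap V^0$. The restriction of $\theta$ to $C^0$
is square-integrable. This only needs to be checked for $d(\rho)=2$, near a point of
$C\cap D$. There we choose coordinates with $D=\{z=0\}$ and $C=\{w=0\}$. The
coefficient of $dz$ in $\theta$ is square-integrable for Lebesgue measure, because
$\omega\geq\omega_0$, and we apply the mean value inequality in $w$.

Hence $dh$ is square-integrable on $C^0$. It is the $L^2$-limit, for $R\to\infty$, of
the differentials of the bounded sections $h\min(1,R/|h|)$. The curve $C^0$ carries
compactly supported cutoff functions which tend to $1$ and whose Dirichlet integrals
tend to zero. So $dh$ is an $L^2$-limit of differentials of compactly supported
sections. The harmonic forms $\theta$ and $\sigma^*\theta$ on $C^0$ are orthogonal to
all such limits. Therefore $dh=0$ on $C^0$. Since $\theta$ and $\sigma^*\theta$ have
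types $(1,0)$ and $(0,1)$, both vanish on $C^0$.

This finishes the proof if $d(\rho)=1$. If $d(\rho)=2$, we vary $C$ and find that
$\theta$ vanishes on the tangent bundle of $V^0(\R)$. This is a nonempty totally real
surface, so $\theta=0$.
\end{proof}

The second part is a consequence of a topological statement.

\begin{proposition}\label{prop-real}
Assume that $d(\rho)=2$ and that $\cH$ is weakly mixing. Let $\cN\subset V$ be an
open regular neighborhood of $Z$. Then the map
$H_2(V^0,\cH)\to H_2(V,\cN;\cH)$ is zero.
\end{proposition}

\begin{proof}
We omit the coefficients $\cH$ in homology. Put $K=V\setminus\cN\subset V^0$. By
Lemma~\ref{lem-model}(3), the set $f^{-1}(K)$ is closed in $G$. As $G\to U$ is proper,
it is closed in $U$. Using excision twice, we obtain a homomorphism
\[
\phi\colon H_2(U)\to H_2\bigl(U,U\setminus f^{-1}(K)\bigr)
\xrightarrow{\ f_*\ }H_2(V^0,V^0\setminus K)=H_2(V,\cN).
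\]
By Lemma~\ref{lem-model}(1) and transfer, $H_2(U^0)\to H_2(V^0)$ is surjective. So it
is enough to show that $\phi=0$.

Let $x\in H_2(U)=H_2(M)$, and put $S=V^0(\R)$. Since $f$ is real, $\phi(x)$ is the
image of a class $y\in H_2(S,S\setminus K)$. As $S$ is a surface, $y$ is zero as soon
as its image $y_v\in H_2(S,S\setminus\{v\})$ is zero for every $v\in S\cap K$,
see~\cite[Section~VI.7]{Bre93}.

Fix such a point $v$. Let $F=f^{-1}(v)$ and $M_v=F\cap M$. The fiber $F$ is closed in
$U$, so $M_v$ is a compact submanifold of $M$. Let $w$ be the complex orientation
local system of $M$, extended to $U$. The class $y_v$ comes from the image of $x$ in
\[
H_2(M,M\setminus M_v)\cong H^{n-2}(M_v,w\otimes\cH).
\]
This image is the restriction to $M_v$ of the Poincar\'e dual
\[
\xi\in H^{n-2}(M,w\otimes\cH)=H^{n-2}(U,w\otimes\cH)
\]
of $x$. We claim that $\xi$ vanishes already on $F$.

On $U^0$, the local system $\cH$ is pulled back from $V^0$. Hence
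\[
H^{n-2}(F,w\otimes\cH)=H^{n-2}(F,w)\otimes\cH,
\]
and $\xi|_F$ is invariant under the diagonal monodromy action of $\pi_1(V^0)$. Write
$\xi|_F=\sum e_i\otimes h_i$, where $(e_i)$ is a basis of the finite dimensional space
$H^{n-2}(F,w)$. Then the vectors $h_i$ span a subrepresentation of $\cH$, so they are
all zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-base}(2)]
By Poincar\'e duality and Proposition~\ref{prop-real}, the given class comes from
\[
H_2(\cN,\cH)=H_2(Z,\cH)=\bigoplus_j H^0(Z_j,\cH),
\]
where $Z_j$ runs over the compact irreducible components of $Z$. A flat section $e$
over $Z_j$ extends to a tubular neighborhood of $Z_j$. Up to a constant, the
corresponding class is represented by $\tau_j\otimes e$, where $\tau_j$ is the
curvature of a metric on $\mathcal O(Z_j)$ which is flat outside a compact subset of
this neighborhood. This form has type $(1,1)$.
\end{proof}

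\section{The Boundary of the Base}

In this section we assume $d(\rho)=2$. We show that the divisor $D$ can only be
nonempty if $\Gamma$ is virtually abelian.

\subsection{Curves at infinity}

For a subgroup $P\subset\Gamma$, let $Y_P\to V$ be the associated orbifold cover.
We define a partial completion $\hat Y_P\to\bar V$ as follows. For each $p\in B$,
consider the connected components of the preimage of $W_p\setminus B$ which have
finite degree, and complete each of them to a normal finite cover of $W_p$. The result
is a normal complex surface with cyclic quotient singularities, whose curves over $B$
are smooth and meet in nodes. A \emph{boundary curve} of $\hat Y_P$ is a compact
connected reduced curve which lies over $D$.

For a connected union $D'$ of components of $D$, we denote by $P(D')\subset\Gamma$ the
image of $\pi_1(T\setminus B)$, where $T$ is a regular neighborhood of $D'$. For a
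component $D_i$, we write $P_i=P(D_i)$ and $D_i^0=D_i\setminus\operatorname{Sing}B$.
The meridian $\gamma_i$ is central in $P_i$, and $Q_i=P_i/\langle\gamma_i\rangle$ is a
quotient of $\pi_1(D_i^0)$. The associated Galois cover $E_i^0\to D_i^0$ lies in
$\hat Y_{\langle\gamma_i\rangle}$.

\begin{lemma}\label{lem-residue}
Let $P\subset\Gamma$ be a subgroup of infinite index.
\begin{enumerate}
\item Every boundary curve $E$ of $\hat Y_P$ satisfies $H^1(E,\R)=0$.
\item If $P=\langle\gamma_i\rangle$, then case {\rm(3)} of Lemma~\ref{lem-curve} does
not hold for $E_i^0\to D_i^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both statements together, by contradiction. In (1), let $E^0$ be the part of
$E$ over the smooth locus of $B$. If $H^1(E,\R)\neq0$, then a component of $E$ has
positive genus, or the dual graph of $E$ has a cycle. In both cases, some section
$\beta$ of the dualizing sheaf of $E$ has a nonzero period along a loop in $E^0$. Let
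$a$ be a closed compactly supported $1$-form on $E^0$ dual to this loop. In (2), we
put $E^0=E_i^0$ and take $\beta$ and $a$ from Lemma~\ref{lem-curve}. In either
situation,
\begin{equation}\label{eq-period}
\int_{E^0}\beta\wedge a\ne0 .
\end{equation}
We regard forms on $Y=Y_P$ as forms on $V$ with values in $\cH=\ell^2(\Gamma/P)$.
This representation is weakly mixing by Lemma~\ref{lem-mixing}.

\medskip\noindent
\textit{Step 1: We extend $\beta$.}
Cover $\bar V$ by finitely many small bidiscs $W_\alpha$, such that each node of $B$
lies in the closure of only one of them. On the preimage of $W_\alpha\setminus B$, we
choose a holomorphic $2$-form $s_\alpha$ with residue $\beta$, which is zero on the
components not adjacent to $E^0$.

In (1), we take a section of $\omega_{\hat Y_P}(E)$ given by adjunction. In (2), we
take $\beta\wedge dz/z$, where $z$ is a coordinate defining $D_i$. This makes sense
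because the relevant part of the cover is pulled back from $D_i^0\cap W_\alpha$.

The forms $s_\alpha$ are square-integrable over compact subsets of
$W_\alpha\setminus D$, so they are holomorphic in the orbifold charts of $V$. The
differences $s_\alpha-s_{\alpha'}$ have no residue, so they are square-integrable over
compact subsets of $W_\alpha\cap W_{\alpha'}$. Let $(\chi_\alpha)$ be a subordinate
partition of unity, and put $s=\sum\chi_\alpha s_\alpha$. Since $\db\chi_\alpha$ is
bounded for $\omega$, the $(2,1)$-form $ds=\db s$ is square-integrable on $Y$.

\medskip\noindent
\textit{Step 2: We extend $a$.}
Let $r$ be the projection of a tubular neighborhood of $E^0$, lifted from tubular
neighborhoods of the curves $D_i^0$. Let $\psi$ be a cutoff function in the normal
direction which equals $1$ near $E^0$. The form $\psi\,r^*a$, extended by zero, is
square-integrable on $Y$. Its differential has compact support in $V^0$. By
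Theorem~\ref{thm-base}(2), there is a compactly supported $\cH$-valued $1$-form $b$ on
$V$ such that
\[
a'=\psi\,r^*a-b
\]
has differential of type $(1,1)$.

\medskip\noindent
\textit{Step 3: We compute $I=\int_Y ds\wedge a'$ in two ways.}
Only the $(0,1)$-part of $a'$ contributes to $I$. This part is square-integrable and
$\db$-closed. By Theorem~\ref{thm-base}(1), it is an $L^2$-limit of forms $\db g_j$
with $g_j$ compactly supported. Since $ds$ is closed and square-integrable, $I=0$.

On the other hand, $s\wedge da'=0$ for reasons of type, so
$ds\wedge a'=d(s\wedge a')$. Near $D$ we have $a'=r^*a$, which is supported away from
the nodes of $B$. We apply Stokes' theorem outside a shrinking tube around $D$ and get
\[
I=\pm2\pi\sqrt{-1}\int_{E^0}\beta\wedge a .
\]
This contradicts~\eqref{eq-period}.
\end{proof}

The next lemma also covers subgroups of finite index.

\begin{lemma}\label{lem-indicable}
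Let $D'$ be a connected union of components of $D$. Let $R$ be a quotient of $P(D')$
in which the local groups at all points of $D'$ have finite image. Then no finite
index subgroup of $R$ surjects onto $\Z$.
\end{lemma}

\begin{proof}
Otherwise, we obtain a subgroup $P\subset P(D')$ of finite index and a surjection
$h\colon P\to\Z$ which vanishes on the intersection of $P$ with every
$P(D')$-conjugate of these local groups. The subgroup $P$ defines a finite branched
cover $W\subset\hat Y_P$ of a regular neighborhood of $D'$, which retracts onto a
boundary curve $E$. The homomorphism $h$ descends to a nonzero class in
$H^1(W,\Z)=H^1(E,\Z)$. By Lemma~\ref{lem-residue}(1), the group $P$ has finite index in
$\Gamma$. Thus $\hat Y_P$ is a projective surface.

Let $X$ be a resolution of $\hat Y_P$. A holomorphic $1$-form on $X$ is holomorphic on
the orbifold $Y_P$. It is square-integrable, because $\omega$ pulls back to a closed
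positive current on $X$. So $H^1(X,\C)=0$ by Theorem~\ref{thm-base}(1). It follows
that a positive multiple of $h$ is the class of $(2\pi\sqrt{-1})^{-1}d\log u$, for an
invertible regular function $u$ on the preimage of $V^0$.

As $h$ vanishes on all meridians in $W$, the function $u$ has neither zeros nor poles
on $W$. Hence it is constant on $E$, and it has a logarithm on $W$. This contradicts
$h\neq0$.
\end{proof}

\subsection{Compactness of the base}

\begin{proposition}\label{prop-compact}
If $\Gamma$ is not virtually abelian of rank at most two, then $D=\emptyset$.
\end{proposition}

\begin{proof}
Assume $D\neq\emptyset$. By hypothesis, every abelian subgroup of $\Gamma$ with at
most two generators has infinite index. We call a node of $D$ \emph{essential} if its
local group is isomorphic to $\Z^2$. A puncture of $D_i^0$ has infinite order in $Q_i$
if and only if it is an essential node. We blow up every node of $D$ once, which
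preserves the properties in Lemma~\ref{lem-model}. Afterwards, two components which
both contain essential nodes can only meet at essential nodes.

By Lemmas~\ref{lem-curve} and~\ref{lem-residue}(2), there are two possibilities for
each $D_i$. Either $Q_i$ is finite and $E_i^0$ is rational, or $Q_i$ is infinite and
$\chi=0$.

\medskip\noindent
\textit{Step 1: There are no essential nodes.}

If $D_i$ contains an essential node, then $\chi=0$. So $D_i$ is rational, and the
orders $m_p\ne1$ of its punctures are $(\infty,\infty)$ or $(2,2,\infty)$. In the first
case, $P_i$ equals the local group at either essential node. In the second case, $Q_i$
is the infinite dihedral group, and the local group at the essential node has index
two in $P_i$.

Let $\Lambda\cong\Z^2$ be the local group at an essential node. Let $D'$ be the union
of the components which are linked to it through essential nodes. Then $D'$ is either
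a cycle of curves of the first kind, or a chain of such curves with two ends of the
second kind. By van Kampen's theorem, $\Lambda$ is normal in $P(D')$, and the quotient
is cyclic or generated by two involutions. Each $P_i$ has finite image in this
quotient. So the quotient is finite by Lemma~\ref{lem-indicable}.

Therefore $\hat Y_\Lambda$ contains a boundary curve $E$ which is a connected
component of the preimage of $D'$. An irreducible component of $E$ over $D_i$ has
degree $[P_i:\Lambda]$ and is unramified over the essential nodes. So it contains
exactly two nodes of $E$. Hence the dual graph of $E$ is a cycle, which contradicts
Lemma~\ref{lem-residue}(1).

\medskip\noindent
\textit{Step 2: Every $Q_i$ is finite.}

Otherwise $\chi=0$, and all orders $m_p$ are finite by Step 1. Then $Q_i$ is an
infinite quotient of a plane crystallographic group. It is thus virtually abelian of
positive rank. This contradicts Lemma~\ref{lem-indicable} for $D'=D_i$ and $R=Q_i$.

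In particular, all the curves $E_i^0$ are rational.

\medskip\noindent
\textit{Step 3: For a connected component $D'$ of $D$, the group $P=P(D')$ is
virtually cyclic.}

Let $\cT$ be the dual graph of $D'$, and let $T$ be a regular neighborhood of $D'$.
Then $T\setminus B$ is a union of pieces indexed by the vertices of $\cT$, which meet
along punctured bidiscs indexed by the edges. Lift this decomposition to the Galois
cover with group $P$, and let $\tilde\cT$ be the resulting graph. The group $P$ acts on
$\tilde\cT$ with quotient $\cT$. Each vertex $v$ has a meridian $\gamma_v$, which
generates a central subgroup of finite index in the stabilizer of $v$. By Step 1 and
Lemma~\ref{lem-model}(2), the meridians of adjacent vertices have a common
\emph{positive} power.

Suppose that $\tilde\cT$ contains a cycle. Let $\lambda$ be a common positive power of
the meridians of its vertices. Then $\lambda$ fixes each vertex and each edge of the
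cycle. So these vertices give a cycle of compact curves in
$\hat Y_{\langle\lambda\rangle}$, which contradicts Lemma~\ref{lem-residue}(1). Thus
$\tilde\cT$ is a tree.

By Bass--Serre theory~\cite{Ser80}, the quotient of $P$ by the subgroup generated by
the vertex stabilizers is $\pi_1(\cT)$. Lemma~\ref{lem-indicable} shows that $\cT$ is a
tree as well. Hence $P$ is generated by the stabilizers of the vertices of a lift of
$\cT$. Now let $\lambda$ be a common positive power of the meridians of these vertices,
and put $\Lambda=\langle\lambda\rangle$. The element $\lambda$ is central in $P$, so it
is a positive power of every $\gamma_v$. The group $P/\Lambda$ acts cocompactly on a
tree with finite stabilizers. It is therefore virtually free, and it is finite by
Lemma~\ref{lem-indicable}.

\medskip\noindent
\textit{Step 4: We find a family of curves contracted by the Shafarevich map.}

The subgroup $\Lambda\subset P$ defines a finite branched cover
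$W\subset\hat Y_\Lambda$ of $T$. The preimage $E\subset W$ of $D'$ has dual graph
$\tilde\cT$, and its components are completions of the curves $E_i^0$. So $E$ is a tree
of smooth rational curves.

Let $W^0\subset W$ be the preimage of $V^0$, and let
$t\colon\pi_1(W^0)\to\Lambda\cong\Z$ be induced by $\rho$, with $\lambda$
corresponding to $1$. Then $t$ takes the value $1$ on the meridian of each component
of $E$, and the value $0$ on the meridians of the curves over $Z$.

Over a node of $B$, the surface $W$ is given by a cone in a lattice of rank two. The
primitive generators $v_1,v_2$ of the cone are the two meridians, and $t$ is an
integral linear form on the lattice. If $t(v_1)=1$ and $t(v_2)=0$, then $v_1,v_2$ is a
basis, and the point is smooth. If $t(v_1)=t(v_2)=1$, the point is resolved by
subdividing at the lattice points of the segment $[v_1,v_2]$, on which $t=1$.

We obtain a smooth surface $W'$ and a tree $E'\subset W'$ of smooth rational curves.
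The class $t\in H^1(W'\setminus E',\Z)$ has residue $1$ along each component of $E'$.
Hence the class of the reduced divisor $E'$ in $H^2(W',\Z)$ is zero. So the
self-intersection of each component is minus its number of neighbors.

We contract leaves of the tree one after another, and arrive at a single smooth
rational curve of self-intersection zero. By Kodaira's theorem~\cite{Kod62}, it moves
in a family of disjoint rational curves which cover a neighborhood. The other members
of the family lie in $W'\setminus E'$. They are simply connected, so $t$ vanishes on
them.

Their images are algebraic curves $C\subset\bar V$ which cover a nonempty Euclidean
open set. The fundamental group of the normalization of $C\cap V^0$ has finite image
in $\Gamma$. The same then holds for the closure of $f^{-1}(C)$ in $U$. We can choose
this subvariety through a very general point, and it is not contained in a fiber. This
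contradicts Theorem~\ref{thm-shaf}(3).
\end{proof}

\section{Fundamental Groups of Good Complexifications}

In this section we prove the remaining results of the introduction, and show that
they are sharp.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $d(\rho)=0$, then $\Gamma$ is finite. So we may assume that $\Gamma$ is infinite,
and that we are in the setting of Section~\ref{sec-base}.

\medskip\noindent
\textit{Case 1: $d(\rho)=1$.}

We apply Lemma~\ref{lem-curve} to the cover of $V^0$ with group $\Gamma$.
Theorem~\ref{thm-base}(1) excludes case (3), so $\chi=0$. If some puncture has
infinite order, then $\pi_1^{\rm orb}(V)$ is infinite cyclic or infinite dihedral, and
we are done. Otherwise $\Gamma$ is an infinite quotient of a plane crystallographic
group. A free abelian subgroup of finite index then defines a finite cover of $V$ of
positive genus. This again contradicts Theorem~\ref{thm-base}(1).

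\medskip\noindent
\textit{Case 2: $d(\rho)=2$.}

Suppose that $\Gamma$ is not virtually abelian of rank at most two. By
Proposition~\ref{prop-compact}, $V$ is a compact K\"ahler orbifold. A nonzero class in
the reduced first cohomology of a unitary representation of $\Gamma$ would give a
nonzero harmonic $1$-form on $V$. So $\Gamma$ is not amenable, by
Theorems~\ref{thm-shalom} and~\ref{thm-base}(1).

As in~\cite{OAI26}, we use the spectral theorem to produce a holomorphic form with
unitary coefficients. By Theorem~\ref{thm-spectrum}, there are $p\in\{0,1,2\}$ and
$\ell^2(\Gamma)$-valued $(p,0)$-forms $\alpha_j$ on $V$ of norm one, with $\alpha_j$ in
the spectral subspace of $[0,1/j]$. By elliptic regularity, they are bounded in every
$C^k$ norm, and $\db\alpha_j\to0$ uniformly. Their pointwise ultralimit is a nonzero
holomorphic $p$-form $\alpha$ with values in an ultrapower $\cH$ of $\ell^2(\Gamma)$.
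It is harmonic, since $V$ is compact K\"ahler. By Lemma~\ref{lem-mixing}, $\cH$ is
weakly mixing.

If $p=0$, then $\alpha$ is an invariant vector, which is impossible. The value $p=1$ is
excluded by Theorem~\ref{thm-base}(1).

Let $p=2$. The closed form $\bar\alpha$ vanishes on each component $Z_j$ of $Z$. So its
class in $H^2(\cN,\bar\cH)=\bigoplus H^2(Z_j,\bar\cH)$ is zero, and $\bar\alpha$ is
cohomologous to a form with compact support in $V^0$. By Theorem~\ref{thm-base}(2), it
is cohomologous to a form $\eta$ of type $(1,1)$. Pairing $\cH$ with $\bar\cH$, we get
\[
0<\int_V\alpha\wedge\bar\alpha=\int_V\alpha\wedge\eta=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Let $\rho$ be the quotient map. By Theorem~\ref{thm-shaf}(3), the very general fibers
of the given rational map lie in fibers of the Shafarevich map of $\rho$. Hence
$d(\rho)\le2$, and Theorem~\ref{thm-main} applies.
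\end{proof}

\begin{example}\label{ex-sharp}
We complexify a construction of Cheeger and Gromoll~\cite{CG72}. Let $\Gamma$ contain
$\Z^r$ as a normal subgroup with finite quotient $A$. Then $\Gamma$ acts affinely on
$\R^r$, extending the translation action of $\Z^r$. Embed $A$ in ${\rm SU}(N)$, and put
\[
M=(\R^r\times{\rm SU}(N))/\Gamma,\qquad
U=\bigl((\C^*)^r\times{\rm SL}_N(\C)\bigr)/A,
\]
with the real structure given by the compact real forms. The group $A$ acts freely.
The equation $(g^*)^{-1}=kg$, with $g\in{\rm SL}_N(\C)$ and $k$ unitary, forces $k=1$.
So $U(\R)=M$, and $U$ is a good complexification with $\pi_1(M)=\Gamma$. Its
Shafarevich map is the projection to $(\C^*)^r/A$. Thus every virtually abelian group
of rank $r$ occurs in Shafarevich dimension $r$.
\end{example}

\begin{remark}
We never used that $U$ is affine. Theorem~\ref{thm-main} holds for every smooth real
quasi-projective variety whose real locus is compact and includes as a homotopy
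equivalence. The assumption $d(\rho)\le2$, in contrast, is essential to our argument:
Proposition~\ref{prop-compact} relies on the classification of orbifold curves, and
we have no substitute for it in higher dimension.
\end{remark}

\end{document}
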